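# The percolation threshold of the Boolean model with convex grains and arbitrary radii in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Boolean model whose grains are dilates of a symmetric convex body $K\subset\mathbb R^d$. We find an equivalent of the percolation threshold as $d\to\infty$, uniformly in $K$ and over all distributions of radii with a given bound on the ratio of two radii. It is the explosion threshold of a deterministic equation. It follows that Euclidean balls asymptotically maximize the threshold. For two radii with any ratio $\rho>1$, we give explicit asymptotics of the threshold and of the percolation probability, which were known for $\rho<2$. The range of validity of the Galton–Watson prediction is determined by an entropy of $K$.

## 1. Introduction and main results

### 1.1 Setting

Let $\mathcal K(d)$ be the family of compact, convex, symmetric subsets of $\mathbb R^d$ of volume $1$, and let $B$ be the Euclidean ball in this family. Let $\nu$ be a non-zero finite measure with compact support in $(0,\infty)$. Its *ratio* is $\max\operatorname{supp}\nu/\min\operatorname{supp}\nu$.

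The Boolean model is the union of the grains $z+uK$, where $(z,u)$ runs over a Poisson process of intensity $dz\otimes\lambda\nu$. We call $u$ the radius of the grain. We write $\lambda_c(\nu,d,K)$ for the infimum of the $\lambda$ for which there is an unbounded component.

For $\rho>1$, put
$$\nu_{d,\rho}=\delta_{1/2}+\rho^{-d}\delta_{\rho/2},\qquad \kappa_c(\rho)=\frac{2\sqrt\rho}{1+\rho},\qquad \beta_c=\frac{\lambda_c(\nu_{d,\rho},d,K)}{\kappa_c(\rho)^d}.$$
In this model, $\theta(\lambda)$ is the probability that an additional grain $\frac\rho2K$ has an unbounded component. Finally, $S(m)$ is the survival probability of a Galton–Watson process with Poisson$(m)$ offspring, and $S(\infty)=1$.

### 1.2 Known results

**Constant radius.** Penrose [P] proved that $\lambda_c(\delta_{1/2},d,B)\to1$. Gouéré and Labéy [GL] extended this to all $K$, uniformly. Dickson and Heydenreich [DH] computed further terms for balls and cubes.

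**Random radii, logarithmic scale.** Gouéré and Marchand [GM1, GM2] computed $\lim d^{-1}\ln\lambda_c(\nu_{d,\rho},d,B)$ for every $\rho>1$ and showed that it is negative. It equals the Galton–Watson prediction $\ln\kappa_c(\rho)$ exactly when $\rho\le2$. Anantharam and Baccelli [AB] found logarithmic thresholds for balls whose radii obey a large deviation principle.

**Two radii, sharp asymptotics.** The closest earlier result is the second main theorem of [GL]. For $1<\rho<2$, uniformly in $K$,
$$\beta_c\to1\qquad\text{and}\qquad\theta(\beta\kappa_c(\rho)^d)\to S(\beta^2).$$
That paper asks whether the range of $\rho$ is larger for some bodies. It also suggests, for a constant radius, that the ball has the largest threshold. See [TJ] for a related conjecture.

### 1.3 Main results

#### 1.3.1 Arbitrary radii

Let $T$ be the mass of $\nu$, and let $r:[0,T]\to(0,\infty)$ be non-decreasing and map Lebesgue measure to $\nu$. Consider the following equation for functions $f^t_{uv}:\mathbb R^d\to[0,1]$, indexed by $t\in[0,T]$ and radii $u,v$:
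$$f^t_{uv}(z)=1-\mathbf 1_{z\notin(u+v)K}\,\exp\Big(-\lambda\int_0^t f^s_{u,r(s)}*f^s_{r(s),v}(z)\,ds\Big).\tag{1.1}$$
Iterating the right-hand side from $f^{(0)}=0$ gives compactly supported functions $f^{(n)}$, which increase to the smallest solution $f$.

We say that $\lambda\nu$ *explodes* if $\int f^T_{uu}=\infty$ for $u=\max\operatorname{supp}\nu$. By a change of time, this depends only on the measure $\lambda\nu$. By induction on $n$, it is monotone in $\lambda$ and in the radii. Set
$$\lambda_*(\nu,d,K)=\inf\{\lambda:\lambda\nu\text{ explodes}\}.$$

Equation (1.1) describes grains added in increasing order of size. A new grain links $x$ to $y$ when it is joined to both. Without the saturation caused by the exponential, one would recover a branching process.

**Theorem 1.1.**

1. For all $d$, $K$ and $\nu$, we have $\lambda_*(\nu,d,K)\le\lambda_c(\nu,d,K)$ and $\lambda_*(\nu,d,K)\le\lambda_*(\nu,d,B)$.
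2. Let $\rho\ge1$ and $\varepsilon>0$. There is $d_0$ such that, for all $d\ge d_0$, all $K\in\mathcal K(d)$ and all $\nu$ of ratio at most $\rho$,
$$\lambda_c(\nu,d,K)\le e^{\varepsilon}\lambda_*(\nu,d,K).$$

Thus $\lambda_c\sim\lambda_*$, and $\nu$ may depend on $d$ in any way. The two items combine as follows.

**Corollary 1.2.** Under the conditions of Item 2, $\lambda_c(\nu,d,K)\le e^\varepsilon\lambda_c(\nu,d,B)$.

#### 1.3.2 Two radii with any ratio

Put $\alpha=(1+\rho)/2$ and
$$\Phi_\lambda=\sum_{k\ge1}\lambda^k\,\mathbf 1_{\alpha K}*\mathbf 1_K^{*(k-1)}*\mathbf 1_{\alpha K},\qquad m(\lambda)=\lambda\rho^{-d}\int_{\mathbb R^d}\big(1-e^{-\Phi_\lambda}\big).$$

**Theorem 1.3.** Let $\rho>1$. As $d\to\infty$, uniformly in $K\in\mathcal K(d)$,
$$\sup_{\lambda>0}\big|\theta(\lambda)-S(m(\lambda))\big|\to0,$$
and $\lambda_c(\nu_{d,\rho},d,K)$ is equivalent to the unique solution of $m(\lambda)=1$.

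Let $X,X'$ be independent and uniform on $K$, let $h$ denote differential entropy, and set
$$\rho_K=\exp\big(2h(X+X')/d\big).$$
The entropy power inequality gives $\rho_K\ge2$. For the cube, $\rho_K=e$.

**Corollary 1.4.** Fix $\rho>1$ and $\beta>0$, and take any sequence $K=K_d\in\mathcal K(d)$.

1. If $\sqrt d\ln(\rho_K/\rho)\to+\infty$, then $\beta_c\to1$ and $\theta(\beta\kappa_c(\rho)^d)\to S(\beta^2)$.
2. If $\sqrt d\ln(\rho_K/\rho)\to-\infty$, then $\beta_c\to\infty$ and $\theta(\beta\kappa_c(\rho)^d)\to0$.
3. If $K=B$ and $\rho=2$, then $\beta_c\to\sqrt2$ and $\theta(\beta\kappa_c(2)^d)\to S(\beta^2/2)$.

Item 1 contains the two-radii theorem of [GL]. For cubes, that statement holds when $\rho<e$ and fails when $\rho>e$. For balls, it already fails at $\rho=2$.

**Open questions.** We do not know whether $d_0$ can be taken independent of $\rho$ in Theorem 1.1. We determine the percolation probability only for two radii.

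**Organization of the paper.** Section 2 collects the tools. Sections 3 and 4 prove the two items of Theorem 1.1. The second is the hard one, and its plan is in Section 4.1. Section 5 treats two radii.

## 2. Some tools and notations

Positive constants $c,C$ may change from line to line. They depend only on $\rho$ and the other fixed parameters, never on $d$, $K$ or $\nu$. In Sections 4 and 5, $d$ is assumed large in terms of those parameters. We write $\langle g,g'\rangle=\int gg'$.

### 2.1 Consequences of the sharp Young inequality

Let $Y_p=(p^{1/p}/p'^{1/p'})^{1/2}$, where $p'$ is the conjugate exponent, with $Y_1=Y_\infty=1$. Note that $Y_p\le1$ for $p\le2$. By [Be, BL], if $\sum_i(1-1/p_i)=1-1/q$, then
$$\|g_1*\dots*g_n\|_q\le(Y_{p_1}\cdots Y_{p_n}/Y_q)^d\prod_i\|g_i\|_{p_i}.$$

**Lemma 2.1.** Let $g,g_1,g_2,g_3$ be integrable, with values in $[0,1]$.

(a) $\langle g_1,g_2*g_3\rangle\le(\sqrt3/2)^d(\|g_1\|_1\|g_2\|_1\|g_3\|_1)^{2/3}$.

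(b) For every $C$ there is $c>0$ with the following property. If $\|g_1\|_1,\|g_2\|_1\le X\le e^{Cd}$ and $\|g_3\|_1\ge1$, then $\langle g_1,g_2*g_3\rangle\le e^{-cd}X\|g_3\|_1$.

(c) If $\|g\|_1=1$, then $g^{*N}\le(e/N)^{d/2}$.

(d) $\|g^{*4}\|_2\le(16/27)^{d/12}\|g\|_1\|g^{*3}\|_2$.

*Proof.* We use $\|g\|_p\le\|g\|_1^{1/p}$. For (a), take three exponents $3/2$ and $q=\infty$.

For (b), take $1/p_1=1/p_2=(1+x)/2$ and $1/p_3=1-x$. Since $Y_{p_3}^2\le(ex)^x$, we get the bound $X\|g_3\|_1(\sqrt{ex}\,e^C)^{xd}$. Choose $x=e^{-2C-3}$.

For (c), which is an estimate of Bobkov and Chistyakov [BC], take $N$ exponents $p=N/(N-1)$ and note that $Y_p^{2N}\le e/N$.

For (d), two exponents $4/3$ give $\|h*h\|_2\le(16/27)^{d/4}\|h\|_1\|h\|_2$. Apply this to $h=g^{*3}$. By Plancherel and Hölder, $\|g^{*4}\|_2\le\|g^{*3}\|_2^{2/3}\|g^{*6}\|_2^{1/3}$, and (d) follows. ∎

### 2.2 Parallel volumes

The next fact goes back to Kneser and Stachó; see [FM].

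**Lemma 2.2.** For $U$ compact and $0<v\le u$, we have $|U+uK|\le(u/v)^d|U+vK|$.

*Proof.* By approximation we may take $U$ finite. Assign each point of $\mathbb R^d$ to its nearest point $p\in U$ for the norm with unit ball $K$, breaking ties by a fixed order. By the triangle inequality, the cell of $p$ is star-shaped about $p$. The homothety with centre $p$ and ratio $v/u$ therefore sends the part of $U+uK$ in this cell into the part of $U+vK$ in this cell. Sum over $p$. ∎

### 2.3 Connection probabilities

We identify a grain with a pair $(z,u)$. Let $\mu$ be a finite measure on the radii, with mass $|\mu|$, and let $\omega$ be a Poisson process of grains with intensity $dz\otimes\mu$. We denote this intensity by $\mu$ as well.

For deterministic grains $x,y$, write $x\leftrightarrow y$ if they touch or are joined by a chain of grains of $\omega$. Let $\tau(x,y)$ be the probability of this event, and set
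$$\tau_{uv}(z)=\tau((0,u),(z,v)),\qquad A_{uv}=A_{uv}(\mu)=\int\tau_{uv}.$$
These functions are even, and are symmetric and non-decreasing in $u,v$.

Let $\mathcal C(x)$ be the cluster of $x$ in $\omega\cup\{x\}$, and let $U_u$ be the union of the grains of $\mathcal C((0,u))$. Then $A_{uv}=\mathbb E|U_u+vK|$. By Lemma 2.2, for radii at least $1/2$,
$$1\le A_{vw}\le A_{uw}\le(u/v)^dA_{vw}\qquad(v\le u).\tag{2.1}$$

We call $\mu$ *subcritical* if $A_{uu}<\infty$ for some $u\ge\max\operatorname{supp}\mu$. All clusters are then finite, and so are all the $A_{uv}$. Ziesche [Z, Theorem 3.1] proved that, for bounded grains and $\lambda<\lambda_c$, the diameter of the cluster of a typical grain has an exponential tail. Hence $\lambda\nu$ is subcritical for $\lambda<\lambda_c$.

Let $\mathrm{Piv}_\zeta$ be the event that $x\leftrightarrow y$ holds in $\omega\cup\{\zeta\}$ but not in $\omega$. The following inequalities are versions of those of Simon–Lieb and Aizenman–Newman [AN]; see [DMPS] for a recent use on lattices.

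**Lemma 2.3.** Let $\mu'\le\mu$ be intensity measures on the space of grains, with almost surely finite clusters. Then, with $\tau=\tau_\mu$,
$$\tau(x,y)\le\tau_{\mu'}(x,y)+\int(\mu-\mu')(d\zeta)\,\tau_{\mu'}(x,\zeta)\tau(\zeta,y),\tag{2.2}$$
$$\mathbb P[\mathrm{Piv}_\zeta]\le(1-\tau(x,y))\,\tau(x,\zeta)\tau(\zeta,y),\tag{2.3}$$
$$\mathbb P[x\leftrightarrow y,\,x\leftrightarrow\xi]\le\tau(x,y)\tau(x,\xi)+\int\mu(d\zeta)\,\mathbb P[\mathrm{Piv}_\zeta]\,\tau(\zeta,\xi),\tag{2.4}$$
$$\begin{aligned}\mathbb P[\mathrm{Piv}_\xi]\ge{}&(1-\tau(x,y))\,\tau(x,\xi)\tau(\xi,y)\\&-\int\mu(d\zeta)\,\tau(\zeta,\xi)\Big(\mathbb P[\mathrm{Piv}_\zeta]\,\tau(\xi,y)+\mathbb P[\mathrm{Piv}_\zeta,\,x\leftrightarrow\xi]\Big).\end{aligned}\tag{2.5}$$

*Proof.* Couple the processes so that $\omega'\subset\omega$, and let $\mathcal C'$ be the cluster of $x$ in $\omega'$. If $x\leftrightarrow y$ in $\omega$ but not in $\omega'$, some $\zeta\in\omega\setminus\omega'$ touches $\mathcal C'$ and is joined to $y$ without using $\mathcal C'$. Given $\mathcal C'$, the other grains form a Poisson process of intensity at most $\mu$. The Mecke formula gives (2.2).

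Let $\tau^{\mathcal C}$ be the connection probability after deleting all grains which touch $\mathcal C$. For any event $H$ determined by $\mathcal C(x)$,
$$\mathbb P[\mathrm{Piv}_\zeta\cap H]=\mathbb E\big[\mathbf 1_H\mathbf 1_{x\not\leftrightarrow y,\;x\leftrightarrow\zeta}\,\tau^{\mathcal C(x)}(\zeta,y)\big].\tag{2.6}$$
The bound $\tau^{\mathcal C}\le\tau$ and the Harris inequality give (2.3).

By (2.2),
$$\tau^{\mathcal C}(y,\xi)\ge\tau(y,\xi)-\int\mu(d\zeta)\,\mathbf 1_{\zeta\text{ touches }\mathcal C}\,\tau^{\mathcal C}(y,\zeta)\tau(\zeta,\xi).$$
Insert this, with $x$ in place of $y$, in the identity $\mathbb P[x\leftrightarrow\xi,x\not\leftrightarrow y]=\mathbb E[\mathbf 1_{x\not\leftrightarrow y}\tau^{\mathcal C(y)}(x,\xi)]$. By (2.6) with $x$ and $y$ exchanged, the result is (2.4). Inserting it instead in formula (2.6) for $\mathbb P[\mathrm{Piv}_\xi]$, and then using (2.4), gives (2.5). ∎

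For $x=(0,u)$ and $y=(z,v)$, put $\Pi^r_{uv}(z)=\int\mathbb P[\mathrm{Piv}_{(b,r)}]\,db$. Along a non-decreasing Lipschitz path $(\mu_t)$ of subcritical measures carried by a fixed finite set,
$$\partial_t\tau_{uv}=\sum_r\partial_t\mu_t(r)\,\Pi^r_{uv},\qquad\Pi^r_{uv}\le\tau_{ur}*\tau_{rv}.\tag{2.7}$$
In a finite box this is the Margulis–Russo formula [LP]. Inequality (2.3) gives the bound and allows the passage to the limit. Derivatives are understood almost everywhere.

## 3. Proof of Item 1 of Theorem 1.1

### 3.1 The lower bound on the threshold

Let grains of radius $r(s)$ arrive at rate $\lambda$ at time $s$. First keep only those centred in a box $\Lambda$, and let $\tau^t$ be the connection probability at time $t$. If $x$ and $y$ do not touch, the Margulis–Russo formula and (2.3) give
$$-\ln(1-\tau^t(x,y))\le\lambda\int_0^t\!\!\int_\Lambda\tau^s(x,(b,r(s)))\,\tau^s((b,r(s)),y)\,db\,ds.$$
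Compare this with (1.1). The supremum $\delta(t)$ of $(\tau^s-f^s)^+$ over all pairs of grains and all $s\le t$ satisfies $\delta(t)\le2\lambda|\Lambda|\int_0^t\delta$. Hence $\delta=0$. Letting $\Lambda\uparrow\mathbb R^d$, we obtain
$$\tau_{uv}\le f^T_{uv}.\tag{3.1}$$
A measure which does not explode is therefore subcritical, and $\lambda_*\le\lambda_c$.

### 3.2 Comparison with the ball

For integrable $g,h\ge0$, write $g\succeq h$ if $\int\min(g,\ell)\ge\int\min(h,\ell)$ for all $\ell>0$. Then $\int\varphi(g)\ge\int\varphi(h)$ for every continuous, concave, non-decreasing $\varphi$ with $\varphi(0)=0$.

The iterates of (1.1) for $B$ are radial and non-increasing. We show by induction that the iterates for $K$ dominate them for $\succeq$. This implies $\lambda_*(\nu,d,K)\le\lambda_*(\nu,d,B)$.

Let $\sharp$ denote symmetric decreasing rearrangement. Suppose $g\succeq h$ and $h=h^\sharp$. Truncate $g$ at a level for which the truncation $\tilde g$ has the same integral as $h$. Then $\tilde g\succeq h$, that is, $\int(\tilde g-\ell)^+\le\int(h-\ell)^+$ for all $\ell$. Equivalently,
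$$\int\tilde g=\int h\qquad\text{and}\qquad\int_E\tilde g\le\int_{E^\sharp}h\quad\text{for all }E\text{ of finite measure}.\tag{3.2}$$

Relation (3.2) is stable under sums and integrals. It is also stable under convolution. Indeed, the Riesz rearrangement inequality gives
$$\int_E\tilde g*\tilde g'\le\int_{E^\sharp}\tilde g^\sharp*\tilde g'^\sharp\le\int_{E^\sharp}h*h'.$$
For the last step, replace one factor at a time: it is integrated against a radial non-increasing function.

Let $\psi_K$ and $\psi_B$ be the integrals in (1.1), including the factor $\lambda$, computed from the $n$-th iterates. The preceding remarks show that
$$M\mathbf 1_{(u+v)K}+\psi_K\succeq M\mathbf 1_{(u+v)B}+\psi_B\qquad\text{for every }M>0.$$
Apply $\varphi(x)=\min(1-e^{-x},\ell)$ and let $M\to\infty$. This is the claim for $n+1$. ∎

## 4. Proof of Item 2 of Theorem 1.1

### 4.1 Plan and intuition

We add the grains by increasing radius. By (2.5), $\tau$ then satisfies the differential form of (1.1), up to errors caused by loops through the new grain. Each loop is attached at a pivotal grain $\zeta$.

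If $\zeta$ is much smaller than the new grain, or if grains of the current radius are rare, the error is a tiny multiple of the derivative of $\tau$ with respect to the intensity. Slightly increasing all intensities cancels it pointwise.

Otherwise, the sharp Young inequality makes the error exponentially small, but only in $L^1$. This alone is insufficient, because saturation can destroy all but an exponentially small part of the main term. However, grains of the current radius are then common. Adding a few more creates long connections, which are too spread out to suffer from saturation. Their mass pays for the error.

This comparison needs a priori bounds, which we prove first.

### 4.2 Reduction to two propositions

Fix $\rho\ge1$ and $\varepsilon\in(0,1)$, and set
$$r_j=\tfrac12e^{(j-1)\varepsilon/d}\quad(1\le j\le J),\qquad J=1+\lceil d\varepsilon^{-1}\ln\rho\rceil,\qquad L=17/\varepsilon.$$
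For a measure $\mu$ on this grid, let $\mu_{\le j}$ be its restriction to $\{r_1,\dots,r_j\}$. Put $a_j(\mu)=A_{r_jr_j}(\mu_{\le j})$ and $a_0=1$. Say that $\mu$ is *tame up to $j$* if $\mu(r_i)a_i(\mu)\le L$ for all $i\le j$, and *tame* if this holds with $j=J$.

By (2.7), the derivative of $\ln A_{ww}$ with respect to $\mu(w)$ is at most $A_{ww}$. Together with (2.1), this gives $a_i\le e^{L+2}a_{i-1}$ for $i\le j$, whenever $\mu$ is subcritical and tame up to $j$. Consequently,
$$\mu(r_i)\,a_j(\mu)\le Le^{(L+2)(j-i)}\quad(i\le j),\qquad A_{uv}(\mu_{\le j})\le e^{Cd}\quad(u,v\le r_J).\tag{4.1}$$

**Proposition 4.1.** Let $\mu$ be a measure on the grid. If $e^{2\varepsilon}\mu$ is subcritical, then $\mu$ is tame.

**Proposition 4.2.** Let $\mu$ be a non-zero measure on the grid. If $e^{2\varepsilon}\mu$ is subcritical and tame, then $\mu$ does not explode.

*Proof of Item 2 using the propositions.* By scaling, assume that $\nu$ is carried by $[1/2,\rho/2]$. Let $\lambda<\lambda_c$, and obtain $\mu$ from $e^{-5\varepsilon}\lambda\nu$ by rounding the radii up to the grid.

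Dilating the model driven by $\lambda\nu$ by the factor $e^{\varepsilon/d}$ gives a subcritical model which dominates the one driven by $e^{4\varepsilon}\mu$. By Proposition 4.1, $e^{2\varepsilon}\mu$ is tame. By Proposition 4.2, $\mu$ does not explode, and hence neither does $e^{-5\varepsilon}\lambda\nu$. Thus $\lambda_c\le e^{5\varepsilon}\lambda_*$, and $\varepsilon$ is arbitrary. ∎

### 4.3 Lower bounds on the derivative

**Lemma 4.3.** Let $\mu$ be subcritical, with finite support in $[1/2,w]$. Let $u,v\ge w$ and $a=A_{ww}$.

(a) We have
$$\Pi^w_{uv}+2a\sum_r\mu(r)\Pi^r_{uv}\ge(1-\tau_{uv})\,\tau_{uw}*\tau_{wv}.$$

(b) For every $C_0\ge1$ there is $c>0$ such that the following holds. Suppose that $\mu$ is carried by the grid, $w=r_j$, $u,v\le r_J$, $a\le e^{C_0d}$, and $\mu(r_i)a\le d^7e^{C_0(j-i)}$ for $i\le j$. Then there is $\mathcal E_{uv}\ge0$ with $\int\mathcal E_{uv}\le e^{-cd}A_{uw}A_{wv}$ and
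$$\Pi^w_{uv}+e^{-cd}a\sum_{r<w}\mu(r)\Pi^r_{uv}\ge(1-\tau_{uv})\,\tau_{uw}*\tau_{wv}-\mathcal E_{uv}.$$

(c) If $\tau=\tau_{ww}\le g_1+g_2$ with $g_1,g_2$ even and non-negative, then
$$\int\Big(\Pi^w_{ww}+2\|g_1\|_1\sum_r\mu(r)\Pi^r_{ww}\Big)\ge a^2\Big(1-(\sqrt3/2)^d-|\mu|(2+|\mu|)\langle\tau*\tau,g_2\rangle\Big).$$

*Proof.* Write $x=(0,u)$, $y=(z,v)$, $\zeta=(b,r)$ and $\xi=(b',w)$. For even $g\ge0$, put
$$D^r[g](z)=\iint g(b-b')\Big(\mathbb P[\mathrm{Piv}_\zeta]\,\tau(\xi,y)+\mathbb P[\mathrm{Piv}_\zeta,x\leftrightarrow\xi]\Big)\,db\,db'.$$
Integrating (2.5) gives
$$\Pi^w_{uv}\ge(1-\tau_{uv})\,\tau_{uw}*\tau_{wv}-\sum_r\mu(r)D^r[\tau_{rw}].$$
We bound $D^r$ in two ways. First,
$$D^r[g]\le2\|g\|_1\Pi^r_{uv},\tag{4.2}$$
which proves (a). Second, let $R=U_u+wK$. Use (2.3) and (2.6), and enlarge the radius of $\zeta$ to $w$. This gives
$$\int D^r[g]\le A_{uw}\langle\tau_{wv},g*\tau_{wv}\rangle+A_{wv}\,\mathbb E\langle\mathbf 1_R,g*\mathbf 1_R\rangle.\tag{4.3}$$
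Also, (2.3) and (2.4) give the tree-graph bound
$$\mathbb P[b,b'\in R]\le\tau_{uw}(b)\tau_{uw}(b')+|\mu|\int\tau_{uw}(z)\tau_{ww}(b-z)\tau_{ww}(b'-z)\,dz.\tag{4.4}$$

For (c), apply (4.2) to $g_1$. By (4.3) and (4.4), $\int D^r[g_2]\le a(2+|\mu|a)\langle\tau*\tau,g_2\rangle$. Conclude with $a\ge1$ and Lemma 2.1(a).

For (b), the hypotheses, (2.1) and (4.4) give $\mathbb E|R|^2\le e^{Cd}$. So there is $C_1$ such that
$$\mathbb E\big[|R|\,\mathbf 1_{|R|>e^{C_1d}}\big]\le e^{-d}$$
for every $u\in[w,r_J]$. By (4.3) and Lemma 2.1(b), there is $c_1>0$ such that
$$\int D^r[\tau_{rw}]\le\int D^r[\tau_{ww}]\le3e^{-c_1d}\,aA_{uw}A_{wv}.$$

Let $\delta=c_1/(2C_0)$, and let $\mathcal E_{uv}$ be the sum of the terms $\mu(r_i)D^{r_i}[\tau_{r_iw}]$ with $j-i<\delta d$. For these indices $\mu(r_i)a\le d^7e^{c_1d/2}$, so $\mathcal E_{uv}$ has the required integral.

For the other radii $r$, we have $w-r\ge\delta\varepsilon/2$. The Brunn–Minkowski inequality gives $|U_w+rK|^{1/d}\le|U_w+wK|^{1/d}-\delta\varepsilon/2$. Therefore
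$$A_{rw}\le(1-\delta\varepsilon e^{-C_1}/2)^da+e^{-d}\le\tfrac12e^{-cd}a,$$
and (4.2) handles these terms. ∎

### 4.4 Proof of Proposition 4.1

Let $\beta_j=e^{(J-j)/d^2}$, so that $\beta_0\le e^\varepsilon$. We prove by induction that $\beta_j\mu$ is tame up to $j$. Since $\beta_j\le\beta_{j-1}$, only the index $j$ needs checking. Put $w=r_j$ and suppose that $\beta_j\mu(w)\,a_j(\beta_j\mu)>L$.

**Parameters.** On $[\beta_j,\beta_{j-1}]$, the function $\gamma\mapsto A_{ww}(\gamma\mu_{\le j-1})$ is non-decreasing, with values in $[1,e^{Cd}]$ by (4.1). This interval contains $d^2$ consecutive intervals of the form $[\gamma,(1+d^{-4})\gamma]$. Choose one on which the function at most doubles. Set
$$\mu_{s,y}=(1+y)\gamma\mu_{\le j-1}+s\delta_w,$$
and write $\tau=\tau_{ww}$ and $a=a(s,y)=\int\tau$ for this measure.

By continuity, there is $\Delta\in(0,\beta_j\mu(w)]$ with $\Delta\,a(\Delta,0)=L$. We work in the triangle
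$$s,y\ge0,\qquad s+2\Delta d^4y\le(1+\varepsilon)\Delta.$$
In it, $y\le d^{-4}$ and $\mu_{s,y}\le e^{2\varepsilon}\mu$ is subcritical. Moreover $\Delta\le L$, $\Delta\,a(0,y)\le2L$ and $|\mu_{s,y}|\le Cd$.

**Step 1: a polynomial bound.** For $0\le t\le(1+\varepsilon)\Delta$, let
$$M(t)=\max_{s,y}\,(t-s-2\Delta d^4y)^+a(s,y).$$
We claim that $M\le d^5$. Since $M$ is continuous and $M(0)=0$, it suffices to deduce $M(t)\le d^5$ from $M(t)\le2d^5$.

Fix $y$, let $D=t-2\Delta d^4y$, and put $H_k(s)=\|\tau^{*k}\|_2$ for $0\le s<D$. By (2.7), $H_k'\le kH_{k+1}$. By Lemma 2.1(d),
$$H_3'\le3(16/27)^{d/12}\,\frac{2d^5}{D-s}\,H_3\le\frac{H_3}{2(D-s)}.$$
Thus $H_3(s)\le H_3(0)\sqrt{D/(D-s)}$. Since $H_k(0)\le a(0,y)^k$, we get
$$H_2(s)\le H_2(0)+4DH_3(0)\le e^{Cd}.$$

Let $\sigma$ be the function $\tau$ at the point $(0,y)$. Iterating (2.2) $N$ times gives $\tau\le g_1+g_2$, where
$$g_1=\sum_{k=1}^Ns^{k-1}\sigma^{*k},\qquad g_2=s^N\sigma^{*N}*\tau.$$
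As $s\|\sigma\|_1\le4L$, we have $\|g_1\|_1\le N(4L)^N/\Delta$. Let $p=\sigma/\|\sigma\|_1\le1$. Fourier inversion, Hölder's inequality and Lemma 2.1(c) give
$$\langle\tau*\tau,g_2\rangle\le(4L)^N\int|\hat p|^N|\hat\tau|^3\le(4L)^N\Big(\frac e{4N}\Big)^{d/8}H_2^{3/2}.$$

Fix a constant $N$ for which this is at most $e^{-d}$. Lemma 4.3(c) and (2.7) yield
$$\partial_sa+\Delta^{-1}\partial_ya\ge ca^2\qquad\text{when }s+2\Delta d^4y<t.$$
Integrate the derivative of $1/a$ in the direction $(1,\Delta^{-1})$, up to the boundary of this region. We get
$$\frac1{a(s,y)}\ge c\,\frac{t-s-2\Delta d^4y}{1+2d^4},$$
so that $M(t)\le d^5$.

**Step 2: a contradiction.** Consider the segment $(s,y)=(\Delta+x,\;d^{-5}x/\Delta)$, $0\le x\le\varepsilon\Delta/8$. By Step 1, $\Delta a\le d^6$ on it. As in the derivation of (4.1),
$$\frac1\Delta=\frac{a(\Delta,0)}L\le e^La(0,0)\le e^{L+2}a_{j-1}(\beta_{j-1}\mu).$$
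By (4.1) applied to $\beta_{j-1}\mu$, the hypotheses of Lemma 4.3(b) hold on the segment. Moreover $e^{-cd}a(1+y)\le d^{-5}/\Delta$.

Lemmas 4.3(b) and 2.1(a) now give $da/dx\ge a^2/2$. Hence $1/a(\Delta,0)\ge\varepsilon\Delta/16$, that is, $L\le16/\varepsilon$. This contradicts the choice of $L$. ∎

### 4.5 Proof of Proposition 4.2

#### 4.5.1 A growing Boolean model

Put $\bar\mu=e^{2\varepsilon}\mu$ and $\bar a_j=a_j(\bar\mu)$. We build a path $(\mu_t)$ starting from $0$, with one stage for each atom of $\mu$, in increasing order. In the stage of $w=r_j$, with $\Delta=\mu(w)$, we let
$$\partial_t\mu_t=\delta_w+\frac2{d^2\Delta}\,\mu_t.$$
The stage consists of a *first period* of length $\Delta$ and a *second period* of length $\varepsilon\Delta$.

Since $(1+\varepsilon)e^{4J/d^2}\le e^{2\varepsilon}$, we have $\mu_t\le\bar\mu_{\le j}$ during this stage. So the bounds (4.1) apply, and $\Delta A_{ww}\le\Delta\bar a_j\le L$.

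From now on, $\tau$ and $A$ refer to $\mu_t$, and $u,v\ge w$ are grid points. Use Lemma 4.3(a) when $\Delta A_{ww}\le d^{-2}$, and Lemma 4.3(b) otherwise. We obtain
$$\partial_t\tau_{uv}\ge(1-\tau_{uv})\,\tau_{uw}*\tau_{wv}-\mathcal E_{uv},\qquad\int\mathcal E_{uv}\le e^{-cd}A_{uw}A_{wv},\tag{4.5}$$
with $\mathcal E_{uv}=0$ in the first case.

Let $\hat A_u$ be the value of $A_{uw}$ at the end of the first period. Call the stage *active* if $\Delta\hat A_w>d^{-2}$. If it is not active, $\mathcal E$ vanishes throughout the first period.

#### 4.5.2 The gain from the second period

**Lemma 4.4.** For every $C_2$ there is $N$ such that the following holds for large $d$. In an active stage, the increase of $\tau_{uv}$ over the second period is at least a function $W$ with
$$0\le W\le e^{-C_2d},\qquad\int W\ge d^{-5N-3}\Delta\hat A_u\hat A_v.$$

*Proof.* Cut the second period into $d^2$ equal windows. The quantities $A_{uw}$, $A_{wv}$ and $A_{ww}$ are non-decreasing and lie in $[1,e^{Cd}]$. So there is a window in which none of them more than doubles.

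Let $W_0,\sigma',\sigma$ be the functions $\tau_{uw},\tau_{wv},\tau_{ww}$ at the start of this window, and let $A_1,A_2,a$ be their integrals. Cut the window into $N+1$ intervals of length $\ell=\varepsilon\Delta/((N+1)d^2)$. Then $d^{-5}\le\ell a\le1$.

For $1\le k\le N$, let $W_k$ be the minimum of $\ell\,W_{k-1}*\sigma$ and the increase of $\tau_{uw}$ over the $k$-th interval. On that interval, $\tau_{uw}\ge W_{k-1}$ and $\tau_{ww}\ge\sigma$. By (4.5),
$$W_k\ge\ell\,W_{k-1}*\sigma-\int\big(\tau_{uw}\cdot(W_{k-1}*\sigma)+\mathcal E_{uw}\big)\,dt.$$
Lemma 2.1(b) gives $\int W_k\ge\ell a\big(\int W_{k-1}-6e^{-cd}A_1\big)$. Hence $\int W_N\ge\frac12d^{-5N}A_1$. On the other hand, Lemma 2.1(c) gives
$$W_N\le\ell^NW_0*\sigma^{*N}\le A_1(e/N)^{d/2}.$$

Let $W$ be the minimum of $\ell\,W_N*\sigma'$ and the increase of $\tau_{uv}$ over the last interval. Then $W\le\ell A_1A_2(e/N)^{d/2}$, which is at most $e^{-C_2d}$ if $N$ is a large constant. Using (4.5) once more,
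$$\int W\ge\ell A_1A_2\Big(\tfrac12d^{-5N}-e^{Cd}(e/N)^{d/2}-4e^{-cd}\Big).$$
For $N$ large the first term dominates. Finally, $A_1\ge\hat A_u$ and $A_2\ge\hat A_v$. ∎

#### 4.5.3 Comparison with the deterministic equation

Fix $n\ge1$, and let $f$ now denote the iterate $f^{(n)}$ of (1.1) for $\nu=\mu$ and $\lambda=1$. We run it during first periods and freeze it during second periods. It has compact support. Since $f^{(n-1)}\le f^{(n)}$, it satisfies, during first periods,
$$\partial_tf_{uv}\le(1-f_{uv})\,f_{uw}*f_{wv}.$$

Let $\eta$ start from $\eta_0=e^{-C_2d}$, with $C_2$ to be chosen. Let it solve $\eta'=2\bar a_j\eta$ in each first period, and double over each second period. Thus $\eta_0\le\eta\le\eta_0e^{Cd}$. Define
$$\eta_{uv}=(4uv)^d\eta,\qquad g_{uv}=\min(\tau_{uv},f_{uv}+\eta_{uv}),\qquad F_{uv}=\int f_{uv},\qquad Q_{uv}=\int(f_{uv}-g_{uv}).$$
So $Q$ is the deficit of $\tau$ with respect to $f$, minus the part of its surplus which lies below height $\eta_{uv}$. Initially $Q=0$, and always $F_{uv}\le A_{uv}+Q_{uv}$.

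**First period.** Put $h=f_{uw}*f_{wv}-g_{uw}*g_{wv}$. We have $g\le\tau$ and $g\le f+\eta_{\cdot\cdot}$. By (2.1), it follows that
$$-h\le\eta_{uw}A_{wv}+A_{uw}\eta_{wv}\le2\bar a_j\eta_{uv}=\eta_{uv}'.$$

Let $Z=\{\tau_{uv}<f_{uv}+\eta_{uv}\}$. Its complement has finite measure, and on the complement $\partial_t(f_{uv}-g_{uv})=-\eta'_{uv}$ almost everywhere. On $Z$, (4.5) gives
$$\partial_t(f_{uv}-g_{uv})\le(1-f_{uv})h+\eta_{uv}\,g_{uw}*g_{wv}+\mathcal E_{uv}.$$
Since $h\ge-\eta'_{uv}$,
$$\int_Z(1-f_{uv})h\le\int h+\eta'_{uv}|Z^c|+\eta'_{uv}F_{uv}.$$
The terms in $|Z^c|$ cancel, and we find
$$Q'_{uv}\le\int h+\eta'_{uv}F_{uv}+\eta_{uv}A_{uw}A_{wv}+\int\mathcal E_{uv}.$$
Here $\int h=Q_{uw}F_{wv}+\big(\int g_{uw}\big)Q_{wv}$.

Assume for the moment that
$$Q_{uv}\le\hat A_u\hat A_v/\hat A_w\qquad\text{for all }u,v\ge w.\tag{4.6}$$
Then $F_{wv}\le2\hat A_v$ and $F_{uv}\le e^{Cd}$. Therefore
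$$Q'_{uv}\le2Q^+_{uw}\hat A_v+\hat A_uQ^+_{wv}+\eta_0e^{Cd}+e^{-cd}\hat A_u\hat A_v\mathbf 1_{\text{active}}.$$

Suppose that $Q_{uv}\le q(4uv)^d$ for all $u,v\ge w$ at the start of the stage, with $q\ge0$. The map $Q\mapsto2Q_{uw}\hat A_v+\hat A_uQ_{wv}$ is monotone. By (2.1), it multiplies each of the two families $(4uv)^d$ and $\hat A_u\hat A_v$ by at most $3\bar a_j$. Since $\Delta\bar a_j\le L$, Gronwall's lemma gives, as long as (4.6) holds,
$$Q_{uv}\le q_1(4uv)^d+q_2\hat A_u\hat A_v,\tag{4.7}$$
where
$$q_1=e^{3L}(q+L\eta_0e^{Cd}),\qquad q_2=e^{3L}\Delta e^{-cd}\,\mathbf 1_{\text{active}}.$$

Iterating $q\mapsto q_1$ at most $J$ times from $0$ gives numbers at most $\eta_0e^{C_3d}$, where $C_3$ does not depend on $C_2$. Choose $C_2$ so that $\eta_0e^{C_3d}(2r_J)^{2d}\le1/4$. We also have $q_2\hat A_w\le1/4$ and $\hat A_u\hat A_v/\hat A_w\ge1$. The right side of (4.7) is thus at most half that of (4.6). By continuity, (4.6) and (4.7) hold throughout the first period.

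**Second period.** Now $f$ is frozen and $\tau$ increases, so $Q$ does not increase. Moreover $\eta_{uv}$ increases by at least $\eta_0$. If the stage is active, $g_{uv}$ therefore increases by at least the function $W$ of Lemma 4.4. Since $\int W\ge q_2\hat A_u\hat A_v$, every stage ends with $Q_{uv}\le q_1(4uv)^d$.

After the last stage, $\int f^{(n)}_{uu}\le A_{uu}(\bar\mu)+1$ for $u=\max\operatorname{supp}\mu$. This bound does not depend on $n$, so $\mu$ does not explode. ∎

## 5. Proof of Theorem 1.3 and Corollary 1.4

### 5.1 Framework

Call a grain *small* or *large* according as its radius is $1/2$ or $w=\rho/2$. Following [GM2], we regard small grains as links between large ones.

By [GM1] and Corollary 1.2, there is $\kappa_0<1$ such that $\lambda_c\le\kappa_0^d$ for all $K$. Fix $\kappa\in(\kappa_0,1)$. Until Section 5.4, we assume $\lambda\le\kappa^d$. Fix an integer $k_0$ such that
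$$\sum_{k\ge k_0}k\,\kappa^{kd}\alpha^{2d}\le e^{-d}.\tag{5.1}$$

Let $t=\lambda\rho^{-d}$ be the intensity of large grains. Let $\tau=\tau_{ww}$ and $a=A_{ww}\ge\rho^d$ refer to the small grains alone, that is, to $\mu=\lambda\delta_{1/2}$.

**Lemma 5.1.** $ta=(1+o(1))\,m(\lambda)+o(1)$, uniformly in $K$ and $\lambda\le\kappa^d$.

*Proof.* Let $f^s$, $s\le\lambda$, be the smallest solution of (1.1) with $r\equiv1/2$ and with the factor in front of the integral equal to $1$. The functions
$$G^s_u=\sum_{k\ge0}s^k\,\mathbf 1_{(u+1/2)K}*\mathbf 1_K^{*k}$$
form the smallest solution of $G^s_u=\mathbf 1_{(u+1/2)K}+\int_0^sG_u*G_{1/2}$. Also, $\Phi_s=\int_0^sG_w*G_w$.

By induction on the iterates, $f^s_{u,1/2}\le G^s_u$. The integral $\psi$ in the equation for $f^s_{u,1/2}$ is therefore at most $2\lambda$. With $\gamma=1/(1+2\lambda)$, it follows that $f^s_{u,1/2}\ge\gamma(\mathbf 1_{(u+1/2)K}+\psi)$. By minimality, $f^s_{u,1/2}\ge\gamma G_u^{\gamma^2s}$. Thus the integral in the equation for $f^s_{ww}$ lies between $\Phi_{\gamma^2s}$ and $\Phi_s$.

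By (3.1), $\tau\le f^\lambda_{ww}$. In the other direction, let the intensity of small grains grow from $0$ to $\lambda$ according to $\mu'=1+4\mu$. Since $A_{1/2,1/2}\le2$, Lemma 4.3(a) shows that the connection probabilities form a supersolution of (1.1). So $\tau\ge f^s_{ww}$ for $s=\frac14\ln(1+4\lambda)$. Altogether,
$$1-e^{-\Phi_{\lambda(1-C\lambda)}}\le\tau\le\mathbf 1_{\rho K}+1-e^{-\Phi_\lambda}.$$
By (5.1), the terms of $\Phi$ with $k>k_0$ have total integral at most $e^{-d}$. The others change by a factor $1+O(\lambda)$ between the two sides. Conclude by the concavity of $1-e^{-x}$. ∎

### 5.2 The upper bound on the percolation probability

Let $R^\infty=U_w+wK$, so that $\mathbb E|R^\infty|=a$. Explore the cluster one large grain at a time. The large grains found are dominated by a Galton–Watson process with mixed Poisson$(t|R^\infty|)$ offspring. By Jensen's inequality, its generating function is at least that of Poisson$(ta)$. Since clusters of small grains are finite,
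$$\theta(\lambda)\le S(ta).\tag{5.2}$$

### 5.3 The lower bound on the percolation probability

We show that $\theta\ge S(ta)-o(1)$. By thinning the large grains and passing to a subsequence, we may assume that $ta\to m_\infty\in(1,\infty)$. As in [P, GL], we compare the cluster with an oriented percolation through a planar projection.

**Concentration.** Let $R\subset R^\infty$ be the set of centres of large grains joined to $(0,w)$ by at most $k_0$ small grains. By (5.1), $\mathbb E|R^\infty\setminus R|\le e^{-d}$. By (2.4),
$$\operatorname{Var}|R^\infty|\le A_{1/2,w}\,\lambda\int\Pi^{1/2}_{ww}\le2\alpha^d(k_0+1)\,a.$$
Indeed, $\lambda\Pi^{1/2}_{ww}$ is the expected number of small grains of $\omega$ which are indispensable to the connection. This number is at most the length of a shortest chain, and (5.1) controls the long chains. Since $\alpha<\rho\le a^{1/d}$,
$$\mathbb E\big||R|-a\big|\le e^{-cd}a.\tag{5.3}$$

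**Exploration.** We maintain a set $V$ where small grains have been inspected, and a family of disjoint *reserved* sets, each of volume between $a/2$ and $2a$. The large grains centred in reserved sets belong to the cluster. Such a grain is *pending* if it has been counted but its centre has not been looked at. Given the past, this centre is uniform in its reserved set.

To *process* a pending grain, or the initial grain, look at its centre $x$. Let $\omega_x$ be the process of small grains with its part in $V$ resampled independently. Let $R_x$ be the analogue of $R$ for $x$ and $\omega_x$.

We find $R_x$ by inspecting $x+\alpha K$, and then the sets $b+K$ around the centres $b$ found. We abort if more than $\alpha^d$ small grains are found, which has probability at most $2\lambda$. Thus each processed grain adds volume at most $2\alpha^d$ to $V$.

Obtain $R'_x$ from $R_x$ by removing the points already reserved, and those reached only by chains with a centre in the previous set $V$. If $\big||R_x|-a\big|\le a/4$ and $|R_x\setminus R'_x|\le a/4$, we reserve $R'_x$. The large grains centred in it become the pending children of $x$.

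We declare a *failure* if we abort, if one of these two inequalities fails, or if an auxiliary Poisson process of intensity $t$ has a point in $R_x\setminus R'_x$. Up to the first failure, the exploration coincides with an *ideal* branching random walk. In it, the children of $x$ form a Poisson process of intensity $t$ on an independent copy of $x+R$.

**Probability of failure.** Given the past, $x$ has density at most $2/a$, and $\omega_x-x$ is independent of $x$. Consider the contribution of one previously processed grain to $\mathbb E|R_x\setminus R'_x|$.

- Its reserved set contributes at most $C(\sqrt3/2)^da$, by Lemma 2.1(a).
- Its inspected set contributes at most $4k_0\alpha^d$. To see this, choose one chain for each point of $R_x$ as a function of $\omega_x-x$, and then average over $x$.

Both bounds are at most $e^{-cd}a$, and the contribution vanishes unless that grain is centred in $x+CK$. Suppose that at most $d^C$ previously processed grains can be that close to $x$. Then, by (5.3), the conditional probability of failure is at most $e^{-cd}$.

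**A planar projection.** The mean step law of the ideal walk has density $\mathbb E\mathbf 1_R/\mathbb E|R|$. This density is even, at most $1$, and supported in $CK$. By John's theorem, after a volume-preserving linear map, $K$ lies in the Euclidean ball of radius $Cd$.

The step law has non-negative entropy, so its covariance matrix has determinant at least $(2\pi e)^{-d}$. Its largest eigenvalue is at most $Cd^2$, so the second largest is at least $c$. Hence there is a linear map to $\mathbb R^2$ under which the step has identity covariance and the image of $K$ has diameter at most $Cd$.

**Blocks.** Let $n=d^3$. For $|j|\le i$ with $i+j$ even, let $D_{ij}$ be the disc of centre $\sqrt n\,(i,j)$ and radius $\sqrt n/4$. Call $(i,j)$ *seeded* if we have set aside $n^2$ pending grains whose parents project into $D_{ij}$.

Treat the seeded sites in lexicographic order. At each one, process $n$ generations starting from the seeds. Keep each child independently, with a probability which makes the ideal mean offspring equal to $1+\gamma/n$. Stop at a failure or after processing $n^4$ grains.

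In the ideal walk, count the descendants of one seed in generation $n$ whose parents project into a given one of the discs $D_{i+1,j\pm1}$. Projected steps have length $O(d)=o(\sqrt n)$, so the central limit theorem shows that the mean of this count is at least $ce^\gamma$. Fix $\gamma$ so that $ce^\gamma\ge2$. The offspring variance is bounded, so the count has variance $O(n)$. The expected total population of the block is $O(n^3)$. By the Chebyshev and Markov inequalities, the ideal block seeds both successors within its budget with probability $1-o(1)$.

All grains processed in a block project within distance $Cnd$ of its disc. So only polynomially many earlier grains can interfere with it, and a failure occurs in the block with probability $o(1)$. Given the past, each seeded site therefore seeds both successors with probability $1-o(1)$, uniformly. By comparison with oriented site percolation [Du], once $(0,0)$ is seeded, infinitely many sites are seeded with probability $1-o(1)$.

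**The first block.** By (5.3), the ideal offspring law is within $e^{-cd}$ of Poisson$(ta)$ in total variation. Run $\lceil C\ln d\rceil$ generations from the initial grain, without thinning. For $C$ large, with probability at least $S(m_\infty)-o(1)$, we obtain $n^2$ pending grains after processing polynomially many grains and with no failure. Their parents project within distance $O(d\ln d)=o(\sqrt n)$ of the origin. So $(0,0)$ is seeded, and $\theta\ge S(m_\infty)-o(1)$.

### 5.4 Proof of Theorem 1.3

Lemma 5.1, (5.2) and Section 5.3 give $\theta(\lambda)-S(m(\lambda))\to0$, uniformly for $\lambda\le\kappa^d$. By (5.2), we also have $\theta=0$ when $ta\le1$. Since $m$ is continuous on $[0,1)$ and $\lambda_c\le\kappa_0^d$, it follows that $m(\lambda_c)\to1$.

The function $m(\lambda)/\lambda$ is non-decreasing. Hence $m(\kappa^d)\to\infty$, the equation $m(\lambda)=1$ has a unique solution, and this solution is equivalent to $\lambda_c$. For $\lambda>\kappa^d$, both $\theta(\lambda)$ and $S(m(\lambda))$ tend to $1$ uniformly, by monotonicity. ∎

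### 5.5 Proof of Corollary 1.4

Let $\lambda=\beta\kappa_c(\rho)^d$, so that $\lambda\alpha^d=\beta\rho^{d/2}$. Let $g=\mathbf 1_K*\mathbf 1_K$ be the density of $X+X'$, and put $\varphi(x)=(1-e^{-x})/x$.

The terms of $\Phi_\lambda$ with $k\ge2$ contribute at most $\beta^2\lambda/(1-\lambda)$ to $m(\lambda)$. The first term is $\beta\rho^{d/2}g(\cdot/\alpha)$. Therefore
$$m(\lambda)=\beta^2\,\mathbb E\,\varphi\big(\beta\rho^{d/2}g(X+X')\big)+o(1).$$

For a log-concave density on $\mathbb R^d$, the logarithm of the density at a point sampled from it has variance at most $d$ [FMW, Theorem 2.3]. This applies to $g$, and so
$$\ln\big(\rho^{d/2}g(X+X')\big)=\tfrac d2\ln(\rho/\rho_K)+O_{\mathbb P}(\sqrt d).$$
Thus $m(\lambda)\to\beta^2$ in case 1, and $m(\lambda)\to0$ in case 2.

In case 3, let $\varrho$ be the Euclidean radius of $B$. Then $|X+X'|^2/\varrho^2=2+2N_d/\sqrt d$, where $N_d$ converges in law to a standard Gaussian. For $1\le|z|/\varrho\le3/2$, the volume of the lens $B\cap(z+B)$ is
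$$g(z)=d^{O(1)}\big(1-|z|^2/(4\varrho^2)\big)^{d/2}.$$
Hence $\ln\big(2^{d/2}g(X+X')\big)=-\frac12\sqrt d\,N_d+O_{\mathbb P}(\ln d)$, and $m(\lambda)\to\beta^2/2$. Theorem 1.3 gives the conclusions in all three cases. ∎
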